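\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\arm}{\mathcal{A}}
\newcommand{\pass}{\mathcal{P}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\lane}{\mathcal{L}}
\newcommand{\good}{\mathcal{G}}

\begin{document}

\title{A short proof that 2D forest fires spare the origin\\ beyond the critical time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

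\begin{abstract}
We consider the forest fire process on the triangular lattice in which trees appear at rate $1$, and a cluster burns when it reaches volume $N$. Van den Berg and Nolin proved that for some $\delta > 0$, the probability that the origin burns before time $t_c + \delta$ vanishes as $N \to \infty$, where $t_c$ is the critical time of percolation. Their proof rests on a deconcentration theorem for frozen percolation, and through it on the scaling limit of near-critical percolation.

We give a short proof which uses only classical percolation estimates. At each exceptional scale of the process, independently and with probability bounded below, the critical configuration contains a net whose burning prevents the origin from burning. Since these scales are unstable, the effect of one such net is passed on to all smaller scales. Recoveries are controlled by a single quadratic recursion.

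\bigskip

\textit{Key words and phrases: forest fires, near-critical percolation, exceptional scales.}
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Start with all vertices of the triangular lattice $\TT$ vacant, and let each vacant vertex become occupied at rate $1$. Whenever this creates an occupied cluster with at least $N$ vertices, that cluster \emph{burns}: it becomes vacant at once, and its vertices may later be occupied again, or \emph{recover}. This is the \emph{$N$-forest fire process}, introduced by van den Berg and Brouwer \cite{BB2006} as a variant of the Drossel-Schwabl model \cite{DS1992}. We write $\PP_N$ for its law, and $\PP_N^{(G)}$ when it is run on a subset $G$ of the lattice.

Without fires, an infinite cluster would be present at all times after $t_c = \log 2$. It is thus natural to guess that for every $t > t_c$, a positive fraction of the lattice burns before time $t$, even in the limit $N \to \infty$. Whether this is so was Open Problem~4.1 of \cite{BB2006}. Van den Berg and Nolin \cite{BN2022} showed that the guess is wrong.

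Their proof follows the successive holes that the fires leave around the origin. It shows that these holes are regular and almost unchanged by recoveries, compares them with the holes of volume-frozen percolation, and couples the full-plane process with a process in a finite domain. The conclusion then comes from the deconcentration theorem of van den Berg, Kiss and Nolin \cite{BKN2018}, which relies on the near-critical scaling limit of \cite{GPS2018}. The purpose of the present paper is to show that none of these steps is needed.

\subsection{Main results}

We give new proofs of the two main results of \cite{BN2022} (Theorems~1.1 and 1.3 there).

\begin{theorem} \label{thm:main}
There is a universal constant $\delta > 0$ such that
$$\lim_{N \to \infty} \PP_N \big( 0 \text{ burns by time } t_c + \delta \big) = 0.$$
\end{theorem}

In the second result, $B_m$ is the box of radius $m$ around the origin.

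\begin{theorem} \label{thm:finite}
With the same $\delta$, for every $\ve > 0$ there is $\eta > 0$ such that if $m(N) \geq N^{\frac{48}{91} - \eta}$ for all large $N$, then
$$\limsup_{N \to \infty} \PP_N^{(B_{m(N)})} \big( 0 \text{ burns by time } t_c + \delta \big) \leq \ve.$$
\end{theorem}

Both follow from Proposition~\ref{prop:main}, which is uniform over all sufficiently large domains. The only inputs are the percolation estimates listed in Section~\ref{sec:classical}. In particular, Theorem~\ref{thm:main} is obtained without conformal invariance. The one-arm exponent enters only at the very end, to identify the number $\frac{48}{91}$.

\subsection{Remarks on the proofs}

Let us describe the argument informally. The \emph{exceptional scales} $\sqrt{N} = m_1 \ll m_2 \ll \ldots$ of \cite{BN2017} are such that a region of radius $m_{j+1}$ catches fire when the characteristic length of percolation is about $m_j$. This fire leaves a hole of radius about $m_j$ around the origin. The origin has a real chance to burn only if the successive holes follow this sequence all the way down to $m_1$. Moreover, the sequence is unstable: missing $m_{j+1}$ by a large factor $M$ leads to missing $m_j$ by a factor at least of order $M^4$.

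We do not try to determine where the holes lie. Instead, we look for an obstacle which is already there at time $t_c$: a connected occupied net stretching from well below $m_j$ to well above $m_j$. The first large fire to come near has to burn the whole net, so the hole jumps over the scale $m_j$, \emph{whatever has happened further out}. By instability, all the smaller exceptional scales are then missed too, except with a small probability which is bounded uniformly in $j$. The nets at different scales exist independently, each with a probability bounded below, so one of them is found among sufficiently many scales. All the events whose probability we estimate concern the births only. This is why we need neither a spatial Markov property nor a coupling with a finite domain.

Concerning recoveries, we only need to know that a burnt critical circuit acts as a \emph{fire lane} (in the terminology of \cite{BN2022}) until time $t_c + \delta$. We include a complete proof of this in Section~\ref{sec:lanes}.

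\subsection{Related works}

The exceptional scales were found by van den Berg and Nolin \cite{BN2017} for volume-frozen percolation. They proved by induction that the origin is unlikely to freeze in a box whose radius is far from these scales, and Lemma~\ref{lem:step} below is a quantitative form of that induction, adapted to recoveries. Similar iterations appear in the work of Lam and Nolin \cite{LN2021}, and nets are a standard device in this subject \cite{BKN2018, BN2022}. What is new here, to our knowledge, is the use of independent critical nets to force the process away from the exceptional scales.

The idea that burnt circuits should resist recoveries is due to van den Berg and Brouwer \cite{BB2004, BB2006}, and it was first proved by Kiss, Manolescu and Sidoravicius \cite{KMS2015}. The estimate of Section~\ref{sec:lanes} is essentially theirs, in the single-circuit form of Theorem~5.7 in \cite{BN2022}. We take from \cite{KMS2015} the geodesics, their passage sites, and the six arms with defects around these sites (Lemma~16 there). We take from \cite{BN2022} the idea of replacing the counting argument of \cite{KMS2015} by an induction. That induction runs over two radii, for a specially designed arm event. We use instead a recursion in one radius, of a quadratic type familiar from continuum percolation \cite{Go2008}.

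Our argument does not yield the finer information on the shape and volume of the holes which is obtained in \cite{BKN2018, BN2022}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains notation and the results from percolation that we quote. In Section~\ref{sec:FF}, we record elementary properties of the fires and of the exceptional scales. Section~\ref{sec:lanes} deals with recoveries, and the two theorems are proved in Section~\ref{sec:proof}.

\section{Preliminaries: 2D percolation near criticality} \label{sec:prelim}

We fix our conventions in Section~\ref{sec:setting}, and state the classical estimates in Section~\ref{sec:classical}.

\subsection{Setting and notation} \label{sec:setting}

We use coordinates in the basis $(1, e^{i\pi/3})$. The vertex set of $\TT$ is then $V = \ZZ^2$, and two vertices are neighbors if they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. Distances and diameters refer to the maximum norm $\|\cdot\|$, which changes by at most $1$ along an edge. For $S \subseteq V$, let $\partial S$ be the set of vertices outside $S$ with a neighbor in $S$, and let $\ol{S} := S \cup \partial S$. We write $B_r(x) := \{v \in V : \|v - x\| \leq r\}$, $B_r := B_r(0)$ and $A_{r,R} := B_R \setminus B_r$.

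The annulus $A = A_{r,R}$ has an inner boundary $\partial B_r$, and an outer boundary formed by the vertices of norm $\lfloor R \rfloor$. A \emph{crossing} of $A$ is a self-avoiding path in $A$ which joins these boundaries and meets them only at its endpoints. A \emph{circuit} in $A$ is always understood to surround $B_r$. Two disjoint crossings cut the rest of $A$ into two \emph{sectors}, which are not joined by any edge. Since $\TT$ is a triangulation, the usual duality, applied in each sector, gives the following.
\begin{itemize}
\item[(D)] Let $\gamma$, $\gamma'$ be disjoint crossings of $A$, and let $W \subseteq A \setminus (\gamma \cup \gamma')$ meet every path in $A$ from $\gamma$ to $\gamma'$. Then each of the two sectors contains a crossing of $A$ lying in $W$.
\end{itemize}

Each vertex carries an independent Poisson process of \emph{births} with rate $1$, and $\PP$ denotes their joint law. A vertex is \emph{$t$-occupied} if it has a birth in $[0,t]$. The $t$-occupied vertices form site percolation with parameter $1 - e^{-t}$, which is critical at $t = t_c$. We call their connected components \emph{$t$-clusters}. Let $\theta(t)$ be the probability that $0$ is in an infinite $t$-cluster, and $\pi(r)$ the probability that $0$ is in a $t_c$-cluster not contained in $B_r$. The function $\theta$ is an increasing bijection from $[t_c, \infty)$ to $[0,1)$. For $t > t_c$, the characteristic length $L(t)$ is the least $n \geq 1$ such that $[0,n]^2$ has a $t$-occupied left-right crossing with probability at least $0.999$. We set $L(t_c) := \infty$.

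\subsection{Classical results} \label{sec:classical}

The letters $c$, $C$ denote positive universal constants which may change from line to line, and $f \asymp g$ means $cg \leq f \leq Cg$. The constant $\beta \in (0,1)$ is fixed, small enough for all the bounds below. General references are \cite{Gr1999, No2008}.

\begin{enumerate}[(i)]
\item \emph{Russo-Seymour-Welsh (RSW) estimates.} At time $t_c$, the probability of an occupied lengthwise crossing of a rectangle is bounded below in terms of its aspect ratio. The same holds for occupied crossings and circuits of $A_{r,R}$, $R \geq 2r \geq 2$, in terms of $R/r$. Moreover, for $t \geq t_c$ and $1 \leq r < R \leq L(t)$,
\begin{equation} \label{eq:rsw}
\PP(A_{r,R} \text{ has a $t$-occupied crossing}) + \PP(A_{r,R} \text{ has no $t_c$-occupied circuit}) \leq C (r/R)^{\beta}.
\end{equation}

\item \emph{One arm.} For $1 \leq r \leq R$ (by RSW and the BK inequality, see e.g. Section~2.2 of \cite{BN2017}),
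\begin{equation} \label{eq:onearm}
c (R/r)^{\beta} \leq \pi(r) / \pi(R) \leq C (R/r)^{1/2}.
\end{equation}

\item \emph{Six arms.} Let $\arm_6(A)$ be the event that $A$ has six disjoint crossings which are, in cyclic order, occupied, vacant, vacant, occupied, vacant, vacant. At time $t_c$, for $1 \leq r < R$,
\begin{equation} \label{eq:sixarm}
\PP \big( \arm_6(A_{r,R}) \big) \leq C (r/R)^{2 + \beta}.
\end{equation}
This follows from the five-arm estimate (Theorem~24 of \cite{No2008}) and Reimer's inequality.

\item \emph{Kesten's relation} (Theorem~2 of \cite{Ke1987}). For $t \in (t_c, t_c + 1]$,
\begin{equation} \label{eq:kesten}
\theta(t) \asymp \pi(L(t)).
\end{equation}

\item \emph{Exponential decay} (Lemma~39 of \cite{No2008}, and its standard consequences). For $t > t_c$ and $n \geq 1$, each of the two events ``$[0,80n] \times [0,n]$ has a $t$-occupied lengthwise crossing'' and ``$B_n$ meets an infinite $t$-cluster'' has probability at least
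\begin{equation} \label{eq:expdecay}
1 - C e^{-c n / L(t)}.
\end{equation}

\item \emph{Largest cluster} (Theorem~3.2 of \cite{BCKS2001}; for $\TT$, see also Lemma~4.1 of \cite{BKN2018}). If $t = t(n) > t_c$ is bounded and $n / L(t) \to \infty$, then the volume $X_n$ of the largest connected $t$-occupied subset of $B_n$ satisfies
\begin{equation} \label{eq:volume}
\frac{X_n}{4 n^2 \theta(t)} \longrightarrow 1 \quad \text{in probability.}
\end{equation}
\end{enumerate}

\section{Forest fires and exceptional scales} \label{sec:FF}

We first isolate the two properties of the dynamics that we use. We then estimate the time at which a box must catch fire, for radii comparable to an exceptional scale.

\subsection{Fires}

The $N$-forest fire process on $G \subseteq V$ is driven by the births of Section~\ref{sec:setting}, births at occupied vertices being ignored. It is a finite-range particle system, so it is well defined also for infinite $G$. A \emph{fire} is a cluster at the moment when it burns. Clearly:
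\begin{itemize}
\item[(F1)] A fire at a time $\leq t$ is a connected $t$-occupied set with at least $N$ vertices.
\item[(F2)] If $S \subseteq G$ is connected and $t$-occupied, and no fire has met $S$ by time $t$, then $|S| < N$, and the first fire to meet $S$ contains all of $S$.
\end{itemize}
Indeed, in (F2) the set $S$ is occupied in the forest fire process from time $t$ until that fire.

\subsection{Exceptional scales}

For $r > \sqrt{N}$, define the time $\tau(r) > t_c$, which decreases with $r$, by
$$r^2 \, \theta(\tau(r)) = N.$$
Following \cite{BN2017}, let
$$m_1 := \sqrt{N} \quad \text{and} \quad m_{j+1} := \big( N / \pi(m_j) \big)^{1/2} \quad (j \geq 1).$$
We have $(m_2/m_1)^2 = 1/\pi(m_1)$, and $(m_{j+1}/m_j)^2 = \pi(m_{j-1}) / \pi(m_j)$ for $j \geq 2$. By \eqref{eq:onearm} and induction,
\begin{equation} \label{eq:sep}
m_{j+1} / m_j \to \infty \quad \text{as } N \to \infty, \text{ for each } j \geq 1.
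\end{equation}
From now on, all parameters ($j$, $k$, $\lambda$, $M$) are fixed before $N \to \infty$, and $N$ is taken large in terms of them. A statement holds \emph{with high probability} (w.h.p.) if it holds on an event of the birth process which does not depend on $G$, and whose probability tends to $1$.

The next lemma expresses the instability of the exceptional scales.

\begin{lemma} \label{lem:scales}
Let $j \geq 1$, $\lambda > 0$ and $t = \tau(\lambda m_{j+1})$. Then $t \to t_c$ and $L(t) = O(m_j)$ as $N \to \infty$. Moreover, for a universal constant $\lambda_0$,
$$L(t) \geq c \lambda^4 m_j \ \text{ if } \lambda \geq \lambda_0, \qquad \text{and} \qquad L(t) \leq C \lambda^4 m_j \ \text{ if } \lambda \leq 1/\lambda_0.$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:scales}]
We have $\theta(t) = \lambda^{-2} \pi(m_j) \to 0$, so $t \to t_c$, and \eqref{eq:kesten} gives $\pi(m_j) / \pi(L(t)) \asymp \lambda^2$. The lower bound in \eqref{eq:onearm} shows that $L(t) = O(m_j)$. If $\lambda$ is large, then $L(t) > m_j$ since $\pi$ is nonincreasing, and the upper bound in \eqref{eq:onearm} gives $\lambda^2 \leq C (L(t)/m_j)^{1/2}$. If $\lambda$ is small, then $L(t) < m_j$, and the same bound gives $\lambda^{-2} \leq C (m_j/L(t))^{1/2}$.
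\end{proof}

\begin{lemma} \label{lem:volume}
Let $r = \lambda m_j$, where $j \geq 1$ and $\lambda > 0$ ($\lambda > 1$ if $j = 1$). The following hold w.h.p.
\begin{enumerate}[(i)]
\item The box $B_r$ contains a connected $\tau(r)$-occupied set with at least $N$ vertices.
\item Every connected $\tau(r)$-occupied set with at least $N$ vertices which meets $B_r$ has diameter larger than $r/4$.
\item Every $t_c$-cluster which meets $B_r$ lies in $B_{m_{j+1}/8}$ and has fewer than $N$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:volume}]
We have $r / L(\tau(r)) \to \infty$. For $j \geq 2$ this follows from Lemma~\ref{lem:scales} and \eqref{eq:sep}, while for $j = 1$ the time $\tau(r)$ does not depend on $N$. By \eqref{eq:volume}, at time $\tau(r)$ the largest connected occupied set has volume $(4 + o(1))N$ in $B_r$, which gives (i), and $(\frac{4}{9} + o(1))N$ in any given box $B_{r/3}(x)$. Cover $B_r$ by a bounded number of boxes $B_{r/12}(x)$. A set of diameter at most $r/4$ which meets $B_r$ lies in one of the corresponding boxes $B_{r/3}(x)$, and (ii) follows. The inclusion in (iii) follows from \eqref{eq:rsw} and \eqref{eq:sep}. The bound on the volume then follows from (ii), applied with $m_{j+1}$ in place of $r$.
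\end{proof}

By (F1) and (F2), this lemma has the following consequences w.h.p., provided $B_r \subseteq G$:
\begin{gather}
\text{no fire meets $B_r$ by time $t_c$, but some fire meets $B_r$ by time $\tau(r)$;} \label{eq:fire_time}\\
\text{every fire which meets $B_r$ by time $\tau(r)$ has diameter larger than $r/4$.} \label{eq:fire_diam}
\end{gather}

\section{Persistence of fire lanes} \label{sec:lanes}

In this section, we find the constant $\delta$. Section~\ref{sec:arms} contains a deterministic lemma, which is used in Section~\ref{sec:recursion} to bound the probability of passage sites. We return to forest fires in Section~\ref{sec:lanes_FF}.

\subsection{Six arms} \label{sec:arms}

For integers $r \geq 4$ and $h \geq 5$, the annulus $A_{r, 2^h r}$ is the union of the $h$ \emph{shells} $A_{2^{i-1} r, 2^i r}$, $1 \leq i \leq h$. Let $\arm_6^*(r,h)$ be the event that $\arm_6$ occurs in each of at most three disjoint annuli, each made of consecutive shells, and containing together at least $h - 4$ shells. There are $O(h^6)$ choices for these annuli. By \eqref{eq:sixarm} and independence, at criticality
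\begin{equation} \label{eq:sixarm_star}
\PP \big( \arm_6^*(r,h) \big) \leq C h^6 \, 2^{-(2+\beta) h}.
\end{equation}

\begin{lemma} \label{lem:arms}
Let $\chi$ be an occupied cluster in a configuration $\omega \in \{0,1\}^V$. If $A = A_{r, 2^h r}$ has two crossings $\gamma_1$, $\gamma_2$ lying in distinct connected components of $V \setminus \ol{\chi}$, then $\omega \in \arm_6^*(r,h)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:arms}]
Let $S_1$, $S_2$ be the sectors between $\gamma_1$ and $\gamma_2$. By (D), each $S_i$ contains a crossing which lies in $\ol{\chi}$. This crossing has a vertex of norm $\ell$ for each integer $\ell$ with $r + 2 \leq \ell < 2^h r$, and such a vertex has all its neighbors in $A$. Hence, for each such $\ell$,
\begin{equation} \label{eq:norms}
\chi \cap S_i \text{ contains a vertex with norm } \ell - 1, \ \ell \text{ or } \ell + 1.
\end{equation}
In particular $\chi$ meets both sectors. As $\chi$ is connected and avoids $\gamma_1 \cup \gamma_2$, every component of $\chi \cap S_i$ has a neighbor outside $A$, so it touches the inner or the outer boundary of $A$.

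Let $\rho_i$ be the largest norm reached by a component of $\chi \cap S_i$ touching the inner boundary, with $\rho_i := r$ if there is no such component. Consider an annulus $A' = A_{r',R'}$ made of consecutive shells. If $R' \leq \rho_i$, then $\chi \cap S_i$ clearly contains a crossing of $A'$. The same is true if $r' \geq \rho_i + 3$. Indeed, \eqref{eq:norms} with $\ell = \rho_i + 2$ provides a vertex of $\chi \cap S_i$ with norm in $(\rho_i, r']$, whose component must touch the outer boundary of $A$.

Now discard each shell whose open interval of radii meets $(\rho_1, \rho_1 + 3)$ or $(\rho_2, \rho_2 + 3)$. For each $i$ this removes at most two shells, which are consecutive. The remaining shells, at least $h - 4$ in number, thus form at most three annuli. Let $A'$ be one of them. It has occupied crossings $\xi_1 \subseteq \chi \cap S_1$ and $\xi_2 \subseteq \chi \cap S_2$.

Every path in $A'$ from $\xi_1$ to $\xi_2$ meets $\gamma_1 \cup \gamma_2$, which is disjoint from $\ol{\chi}$. By (D), $A'$ has crossings $\gamma'_1$, $\gamma'_2$ disjoint from $\ol{\chi}$ such that $\xi_1, \gamma'_1, \xi_2, \gamma'_2$ are in cyclic order. Finally, every path from $\chi$ to $V \setminus \ol{\chi}$ meets $\partial \chi$. By (D) again, there is a crossing lying in $\partial \chi$, hence vacant, between any two consecutive ones among these four crossings. The four vacant crossings, together with $\xi_1$ and $\xi_2$, realize $\arm_6(A')$.
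\end{proof}

\subsection{A recursion for passage sites} \label{sec:recursion}

Consider a pair of configurations $\omega, \sigma \in \{0,1\}^V$, and an occupied cluster $\chi$ of $\omega$. A path is \emph{$\chi$-admissible} if $\sigma_v = 1$ for each of its vertices $v$ in $\ol{\chi}$. A self-avoiding $\chi$-admissible path is a \emph{$\chi$-geodesic} if no $\chi$-admissible path with the same endpoints has fewer vertices in $\ol{\chi}$.

\begin{definition}
A vertex $x$ is an \emph{$n$-passage site} of $(\omega, \sigma)$ if there are a cluster $\chi$ and a $\chi$-geodesic $\gamma$, with both endpoints outside $B_n(x)$, such that $x \in \gamma \cap \ol{\chi}$. We let $\pass_n(x)$ be the event that $(\omega, \sigma)$ agrees on $B_n(x)$ with \emph{some} pair for which $x$ is an $n$-passage site.
\end{definition}

By construction, $\pass_n(x)$ depends only on the vertices of $B_n(x)$. It decreases with $n$, and it implies $\sigma_x = 1$. Given $\delta > 0$, we take $\omega_v = 1$ if $v$ is $t_c$-occupied, and $\sigma_v = 1$ if $v$ has a birth in $(t_c, t_c + \delta]$. We write $q(n) := \PP(\pass_n(0))$, so that $q(n) \leq \delta$.

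\begin{proposition} \label{prop:passage}
There is a universal $\delta > 0$ for which $n^2 q(n) \to 0$ as $n \to \infty$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:passage}]
Let $h \geq 5$ and $n \geq 2$ be integers, $K := 2^{h+2}$, and $A := A_{2n, Kn/2}$. We claim that
\begin{equation} \label{eq:dichotomy}
\pass_{Kn}(0) \subseteq \pass_n(0) \cap \Big( \arm_6^*(2n,h) \cup \bigcup_{y \in A} \pass_n(y) \Big).
\end{equation}
All these events depend only on $B_{Kn}$. We may therefore modify $(\omega, \sigma)$ outside this box, and assume that $0$ is a $Kn$-passage site, with cluster $\chi$ and geodesic $\gamma$. Then $\pass_n(0)$ holds. If $\gamma \cap \ol{\chi}$ contains a vertex $y \in A$, then $y$ is an $n$-passage site. Otherwise, the parts of $\gamma$ before and after $0$ each contain a crossing of $A$ which avoids $\ol{\chi}$. These two crossings lie in distinct components of $V \setminus \ol{\chi}$, for otherwise we could bypass $0$, and obtain an admissible path with fewer vertices in $\ol{\chi}$. Lemma~\ref{lem:arms} then gives $\arm_6^*(2n,h)$, which proves \eqref{eq:dichotomy}.

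The event in parentheses in \eqref{eq:dichotomy} does not depend on $B_n$, and $|A| \leq 2 K^2 n^2$. Using \eqref{eq:sixarm_star}, we obtain for $u(n) := n^2 q(n)$ that
$$u(Kn) \leq C h^6 \, 2^{-\beta h} \, u(n) + 2 K^4 \, u(n)^2.$$
Fix $h$ so that $C h^6 2^{-\beta h} \leq \frac{1}{4}$, and then let $\delta := 1/(32 K^4)$. Whenever $u(n) \leq 4 \delta$, we get $u(Kn) \leq \frac{1}{2} u(n)$. Since $u(2) \leq 4 \delta$, it follows that $u(2K^i) \to 0$ as $i \to \infty$. This is enough, because $q$ is nonincreasing.
\end{proof}

This value of $\delta$ is used in the rest of the paper.

\subsection{Consequence for forest fires} \label{sec:lanes_FF}

\begin{lemma} \label{lem:lane}
Let $j \geq 1$, $0 < \lambda < \lambda'$, $a = \lambda m_j$ and $a' = \lambda' m_j$, and assume that $G \supseteq B_{m_{j+1}}$. The following holds w.h.p. If a vertex of some $t_c$-occupied circuit in $A_{a,a'}$ has burnt by a time $s$, then every fire during $(s, t_c + \delta]$ which meets $B_{a/2}$ is contained in $B_{2a'}$.
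\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lane}]
By Proposition~\ref{prop:passage} and the union bound, w.h.p. no vertex of $B_{a'}$ is an $\frac{a}{2}$-passage site. By Lemma~\ref{lem:volume}(iii), w.h.p. all $t_c$-clusters meeting $B_{a'}$ lie in $G$ and have fewer than $N$ vertices. Assume both, and let $\chi$ be the $t_c$-cluster of the circuit. By (F1), no fire meets $\chi$ by time $t_c$. By (F2), all of $\chi$ burns at one time in $(t_c, s]$.

Consider a fire during $(s, t_c + \delta]$. Each of its vertices in $\chi$ has had a birth since $\chi$ burnt, and each of its vertices in $\partial \chi$ has had its first birth after $t_c$. So all paths in this fire are $\chi$-admissible. If the fire joined $B_{a/2}$ to the complement of $B_{2a'}$, there would be a $\chi$-geodesic joining these two sets. It would meet the circuit at some vertex of $A_{a,a'}$, and this vertex would be an $\frac{a}{2}$-passage site, a contradiction.
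\end{proof}

\section{Skipping the exceptional scales and proof of main results} \label{sec:proof}

We show in Section~\ref{sec:nets} that a net at scale $m_j$ produces a fire lane which is both small and early. In Section~\ref{sec:step}, we show that such a lane leads to another one at scale $m_{j-1}$, and we conclude in Section~\ref{sec:end}. Throughout, we fix $k \geq 1$ and assume that $G \supseteq B_{m_{k+1}}$. We also take $M \geq M_0$, where $M_0 \geq 10$ is a sufficiently large universal constant.

\subsection{Nets} \label{sec:nets}

With $j \in \{1, \ldots, k\}$ and $M$, we associate the radii
\begin{equation} \label{eq:radii}
a := M^{-3} m_j, \qquad a' := M^{-2} m_j, \qquad b := M^2 m_j,
\end{equation}
and the event
$$\lane_j(M) := \big\{ \text{a vertex of some $t_c$-occupied circuit in $A_{a,a'}$ burns by time $\tau(b)$} \big\}.$$
For $j = 0$ and every $M$, we let $\lane_0(M) := \{ 0 \text{ does not burn by time } t_c + \delta \}$.

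Put $w := \lfloor b/20 \rfloor$. The \emph{strips} are the rectangles $[-40w, 40w] \times [iw, (i+1)w]$ and $[iw, (i+1)w] \times [-40w, 40w]$, for integers $-40 \leq i < 40$ other than $-1$ and $0$. For $t \geq t_c$, let $\net_j(M,t)$ be the event that there exist
\begin{itemize}
\item a $t_c$-occupied circuit in $A_{a,a'}$,
\item a $t$-occupied crossing of $A_{a,b}$,
\item and a $t$-occupied lengthwise crossing of each strip.
\end{itemize}
This event depends only on the births in $A_{a,2b}$.

\begin{lemma} \label{lem:net}
Let $1 \leq j \leq k$. W.h.p., if for some $t \geq t_c$ the event $\net_j(M,t)$ holds and no fire meets $B_{2b}$ by time $t$, then $\lane_j(M)$ holds.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
Choose paths realizing $\net_j(M,t)$, and let $S \subseteq B_{2b}$ be their union. The crossings of the strips form a connected set $S_0$, since each horizontal one meets each vertical one. Any connected set which meets $B_b$ and has diameter larger than $b/4$ meets $S_0$. Indeed, it contains a path in $B_{40w}$ along which one coordinate varies by more than $5w$, and such a path traverses some strip in the short direction. This applies in particular to the crossing of $A_{a,b}$, which also meets the circuit. Hence $S$ is connected.

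By \eqref{eq:fire_time} and \eqref{eq:fire_diam}, w.h.p. a fire of diameter larger than $b/4$ meets $B_b$ by time $\tau(b)$, and this fire meets $S$. So the first fire to meet $S$ occurs by time $\tau(b)$. By (F2) it burns all of $S$, including the circuit.
\end{proof}

\subsection{From one scale to the next} \label{sec:step}

\begin{lemma} \label{lem:step}
For $0 \leq j < k$ and $M \geq M_0$, there is an event $\good_j(M)$, depending only on the births in a box around $0$ of radius $o(m_{j+1})$, such that
\begin{enumerate}[(i)]
\item $\limsup_{N \to \infty} \PP \big( \good_j(M)^c \big) \leq C M^{-\beta}$, where $C$ is universal;
\item w.h.p., $\lane_{j+1}(M)$ and $\good_j(M)$ together imply $\lane_j(M^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
In this proof, $a$, $a'$, $b$ are the radii \eqref{eq:radii} associated with $j+1$ and $M$. Let $s_1 := \tau(b)$. By Lemma~\ref{lem:lane}, w.h.p. the event $\lane_{j+1}(M)$ implies that
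\begin{equation} \label{eq:confined}
\text{every fire during $(s_1, t_c + \delta]$ which meets $B_{a/2}$ is contained in $B_{2a'}$.}
\end{equation}

\underline{Case $j = 0$.} The time $s_1$ does not depend on $N$, and $\theta(s_1) = M^{-4}$. Let $\good_0(M)$ be the event that no $s_1$-occupied path joins $0$ to the complement of $B_{N^{1/4}}$. Then $\PP(\good_0(M)^c) \to M^{-4}$, which gives (i). On $\good_0(M)$, the origin does not burn by time $s_1$, by (F1). Under \eqref{eq:confined}, it does not burn during $(s_1, t_c + \delta]$ either, because $B_{2a'} = B_{2\sqrt{N}/M^2}$ has fewer than $N$ vertices. This gives (ii).

\smallskip

\underline{Case $j \geq 1$.} Let $s_2 := \tau(16 a')$. By Lemma~\ref{lem:scales}, for $M_0$ large enough, we have $s_1 < s_2 < t_c + \delta$ and
\begin{equation} \label{eq:lengths}
L(s_1) \geq c M^8 m_j \geq M^5 m_j, \qquad L(s_2) \leq C M^{-8} m_j.
\end{equation}
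The three radii associated with $j$ and $M^2$ are $M^{-6} m_j$, $M^{-4} m_j$ and $\tilde{b} := M^4 m_j$. We define
$$\good_j(M) := \net_j(M^2, s_2) \cap \big\{ A_{2 \tilde{b}, M \tilde{b}} \text{ has no $s_1$-occupied crossing} \big\},$$
which depends only on the births in $B_{M^5 m_j}$. By \eqref{eq:rsw} and \eqref{eq:lengths}, the second event fails with probability at most $C M^{-\beta}$, and the circuit in $\net_j(M^2, s_2)$ is missing with probability at most $C M^{-2\beta}$. By \eqref{eq:expdecay} and \eqref{eq:lengths}, the probability that one of the crossings in $\net_j(M^2, s_2)$ is missing is at most $C e^{-c M^2}$. This proves (i).

For (ii), assume $\good_j(M)$ and \eqref{eq:confined}. By Lemma~\ref{lem:net}, it suffices to show that no fire meets $B_{2\tilde{b}}$ by time $s_2$. Note that $\tilde{b} = o(a)$, by \eqref{eq:sep}.
\begin{itemize}
\item A fire meeting $B_{2\tilde{b}}$ by time $s_1 = \tau(b)$ would have diameter larger than $b/4$, by \eqref{eq:fire_diam}. It would thus contain an $s_1$-occupied crossing of $A_{2 \tilde{b}, M \tilde{b}}$, which is excluded by $\good_j(M)$.
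\item A fire meeting $B_{2\tilde{b}}$ during $(s_1, s_2]$ would have diameter at most $4a'$, by \eqref{eq:confined}. This is excluded by \eqref{eq:fire_diam} with $r = 16a'$. \qedhere
\end{itemize}
\end{proof}

\subsection{Completion of the proof} \label{sec:end}

\begin{proposition} \label{prop:main}
For every $\ve > 0$, there exists $k \geq 1$ such that
$$\limsup_{N \to \infty} \ \sup_{G \supseteq B_{m_{k+1}}} \PP_N^{(G)} \big( 0 \text{ burns by time } t_c + \delta \big) \leq \ve.$$
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix $M \geq M_0$ and $k \geq 1$. By \eqref{eq:sep}, for large $N$ the events $\net_j(M, t_c)$, $1 \leq j \leq k$, depend on disjoint annuli, so they are independent. By RSW and the FKG inequality, each has probability at least some $\kappa(M) > 0$, which depends on $M$ only. Let $J$ be the \emph{largest} $j \leq k$ for which $\net_j(M, t_c)$ holds, with $J := 0$ if there is none. Then
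$$\PP(J = 0) \leq (1 - \kappa(M))^k.$$
For $1 \leq j \leq k$, let
$$\Gamma_j := \good_{j-1}(M) \cap \good_{j-2}(M^2) \cap \ldots \cap \good_0 \big( M^{2^{j-1}} \big).$$
By Lemma~\ref{lem:step}(i),
$$\limsup_{N \to \infty} \PP(\Gamma_j^c) \leq C \sum_{i \geq 0} M^{-\beta 2^i} \leq C M^{-\beta},$$
uniformly in $j$. The event $\Gamma_j$ depends only on the births in a box of radius $o(m_j)$, while $\{J = j\}$ depends only on the births outside $B_{M^{-3} m_j}$. Hence these two events are independent for large $N$.

By \eqref{eq:fire_time} and Lemma~\ref{lem:net} with $t = t_c$, w.h.p. $\{J = j\}$ implies $\lane_j(M)$. If $\Gamma_j$ also holds, then $j$ applications of Lemma~\ref{lem:step}(ii) give, w.h.p.,
$$\lane_{j-1}(M^2), \quad \lane_{j-2}(M^4), \quad \ldots, \quad \lane_0 \big( M^{2^j} \big),$$
and the last of these events says that $0$ does not burn by time $t_c + \delta$. The number of w.h.p. statements used depends on $k$ only. Therefore, uniformly in $G$,
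\begin{align*}
\PP_N^{(G)} \big( 0 \text{ burns by time } t_c + \delta \big) & \leq \PP(J = 0) + \sum_{j=1}^k \PP(J = j) \, \PP(\Gamma_j^c) + o(1)\\
& \leq (1 - \kappa(M))^k + C M^{-\beta} + o(1).
\end{align*}
It remains to choose $M$ so that $C M^{-\beta} \leq \frac{\ve}{2}$, and then $k$ so that $(1 - \kappa(M))^k \leq \frac{\ve}{2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:main} with $G = V$, and let $\ve \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By \cite{LSW2002}, $\pi(r) = r^{-5/48 + o(1)}$ as $r \to \infty$. Hence $m_j = N^{d_j + o(1)}$, where $d_1 = \frac{1}{2}$ and $d_{j+1} = \frac{1}{2} + \frac{5}{96} d_j$. By induction, $d_j < \frac{48}{91}$ for all $j$. Given $\ve$, take $k$ from Proposition~\ref{prop:main}, and $0 < \eta < \frac{48}{91} - d_{k+1}$. Then $m(N) / m_{k+1} \to \infty$, so the proposition applies to $G = B_{m(N)}$. It applies equally to the Euclidean squares $[-m(N), m(N)]^2$ used in \cite{BN2022}.
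\end{proof}

\begin{thebibliography}{99}

\bibitem{BB2004}
J.~van den Berg and R.~Brouwer.
Self-destructive percolation.
\emph{Random Structures Algorithms}, 24:480--501, 2004.

\bibitem{BB2006}
J.~van den Berg and R.~Brouwer.
Self-organized forest-fires near the critical time.
\emph{Comm. Math. Phys.}, 267:265--277, 2006.

\bibitem{BKN2018}
J.~van den Berg, D.~Kiss, and P.~Nolin.
Two-dimensional volume-frozen percolation: deconcentration and prevalence of mesoscopic clusters.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 51:1017--1084, 2018.

\bibitem{BN2017}
J.~van den Berg and P.~Nolin.
Two-dimensional volume-frozen percolation: exceptional scales.
\emph{Ann. Appl. Probab.}, 27:91--108, 2017.

\bibitem{BN2022}
J.~van den Berg and P.~Nolin.
A 2D forest fire process beyond the critical time.
arXiv:2210.05642, 2022.

\bibitem{BCKS2001}
C.~Borgs, J.~T. Chayes, H.~Kesten, and J.~Spencer.
The birth of the infinite cluster: finite-size scaling in percolation.
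\emph{Comm. Math. Phys.}, 224:153--204, 2001.

\bibitem{DS1992}
B.~Drossel and F.~Schwabl.
Self-organized critical forest-fire model.
\emph{Phys. Rev. Lett.}, 69:1629--1632, 1992.

\bibitem{GPS2018}
C.~Garban, G.~Pete, and O.~Schramm.
The scaling limits of near-critical and dynamical percolation.
\emph{J. Eur. Math. Soc.}, 20:1195--1268, 2018.

\bibitem{Go2008}
J.-B. Gou\'er\'e.
Subcritical regimes in the Poisson Boolean model of continuum percolation.
\emph{Ann. Probab.}, 36:1209--1220, 2008.

\bibitem{Gr1999}
G.~Grimmett.
\emph{Percolation}.
Springer, second edition, 1999.

\bibitem{Ke1987}
H.~Kesten.
Scaling relations for 2D-percolation.
\emph{Comm. Math. Phys.}, 109:109--156, 1987.

\bibitem{KMS2015}
D.~Kiss, I.~Manolescu, and V.~Sidoravicius.
Planar lattices do not recover from forest fires.
\emph{Ann. Probab.}, 43:3216--3238, 2015.

\bibitem{LN2021}
W.-K. Lam and P.~Nolin.
Near-critical avalanches in 2D frozen percolation and forest fires.
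arXiv:2106.10183, 2021.

\bibitem{LSW2002}
G.~F. Lawler, O.~Schramm, and W.~Werner.
One-arm exponent for critical 2D percolation.
\emph{Electron. J. Probab.}, 7, no.~2, 2002.

\bibitem{No2008}
P.~Nolin.
Near-critical percolation in two dimensions.
\emph{Electron. J. Probab.}, 13:1562--1623, 2008.

\end{thebibliography}

\end{document}
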